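\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cS}{\mathfrak S}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\bQ}{\mathbf Q}
\allowdisplaybreaks

\begin{document}

\title{Conjugacy Growth of Products of Many Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the conjugacy classes of word length $2m$ and commutator length $g$ in the free group $F_r$, where $r>1$. The asymptotic was found by Park for $g=1$, and by Chakraborty, Choi, and Nag for every fixed $g$. We prove an explicit formula, with relative error $O(g/m)$, that holds uniformly for $1\le g\le cm/\log m$. It agrees with the fixed-genus formula precisely when $g=o(m^{2/3})$. The range is optimal up to the value of $c$: the typical commutator length is asymptotic to $m\log(2r-1)/(2\log m)$, and the formula fails before this value is reached. We also determine the exponential growth rate of the count for all $g=o(m)$.
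\end{abstract}
\maketitle

\section{Introduction}

Let $F_r$ be the free group on $r>1$ generators, and let $\cS$ consist of the generators and their inverses, which we call \emph{letters}. Put $q=2r-1$. A nontrivial conjugacy class of $F_r$ is represented by a cyclically reduced word, unique up to rotation, and the \emph{length} of the class is the length of this word. The \emph{commutator length} $\cl(w)$ of $w\in[F_r,F_r]$ is the least number of commutators with product $w$. It depends only on the conjugacy class of $w$. Elements of $[F_r,F_r]$ have even length, and we write $N_g(2m)$ for the number of conjugacy classes with length $2m$ and commutator length $g$.

\subsection{Motivation and main results}
Sharp~\cite{sharp} showed that the number of reduced words of length $2m$ in $[F_r,F_r]$ is asymptotic to a positive multiple of $q^{2m}m^{-r/2}$. Commutators are much rarer. Using the classification of Wicks~\cite{wicks}, Park~\cite{park} proved that
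\[
N_1(2m)=\frac{\kappa}{12}\,m^2q^m\bigl(1+O_r(1/m)\bigr),\qquad\text{where }\ \kappa=\frac{(q-1)^2}{q(q+1)},
\]
and asked for the corresponding count for larger commutator length. Erlandsson and Souto~\cite{es} solved the analogous problem for geodesics of fixed commutator length on a closed hyperbolic surface. Recently, Chakraborty, Choi, and Nag~\cite{ccn} found the order of growth, for fixed $g$, in every non-elementary hyperbolic group. For $F_r$ they obtained an asymptotic, which is equivalent to
\begin{equation}\label{fixed}
N_g(2m)\sim M_g(m):=\frac{\kappa^{2g-1}\,m^{6g-4}\,q^m}{12^g\,g!\,(3g-2)!}\qquad(g\text{ fixed},\ m\to\infty).
\end{equation}

These results leave open how the count passes from about $q^m$ to about $q^{2m}$ as $g$ grows with $m$. To state our answer, define
\[
\Delta(t)=\frac{q-1}{2}\log\frac{q-e^{-t}}{q-e^{t}}-t=\frac{t^3}{6\kappa}\bigl(1+\beta t^2+O(t^4)\bigr),\qquad \beta=\frac{q^2+10q+1}{20(q-1)^2}.
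\]
The function $3\Delta(t)/\Delta'(t)=t+O(t^3)$ is invertible near $0$. For small $\tau>0$, let $t_\tau$ be the small solution of $3\Delta(t)/\Delta'(t)=\tau$, and put
\[
\Psi(\tau)=3\Bigl(\frac{t_\tau}{\tau}-1\Bigr)-\log\frac{6\kappa\Delta(t_\tau)}{\tau^3}=-\beta\tau^2+O(\tau^4).
\]

\begin{theorem}\label{thm1}
There is a constant $c=c(r)>0$ such that for all $m\ge2$ and $1\le g\le cm/\log m$,
\[
N_g(2m)=M_g(m)\exp\left((2g-1)\,\Psi\Bigl(\frac{6g-3}{m}\Bigr)\right)\Bigl(1+O_r\Bigl(\frac gm\Bigr)\Bigr),
\]
where the implied constant depends only on $r$.
\end{theorem}

For $g=1$ this is Park's theorem with the same error term. For fixed $g$ it adds an error term to \eqref{fixed}. It also locates the point where \eqref{fixed} stops being true.

\begin{corollary}\label{cor1}
Let $m\to\infty$ with $1\le g\le cm/\log m$. Then $N_g(2m)\sim M_g(m)$ if and only if $g=o(m^{2/3})$. If $g=o(m^{4/5})$, then
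\[
N_g(2m)\sim M_g(m)\exp\left(-\frac{18(q^2+10q+1)}{5(q-1)^2}\cdot\frac{g^3}{m^2}\right).
\]
\end{corollary}

The main term of Theorem~\ref{thm1} reaches $q^{2m+o(m)}$ when $g$ is close to
\[
g^*=g^*(m):=\frac{m\log q}{2\log m}.
\]
One might therefore hope that the formula holds for $g\le(1-\varepsilon)g^*$, for every $\varepsilon>0$. Our second theorem shows that this is true on the exponential scale, but false as an asymptotic formula.

\begin{theorem}\label{thm2}
Let $m\to\infty$.
\begin{enumerate}
\item For every $B>0$, all but a proportion $O_{r,B}(m^{-B})$ of the reduced words $w\in[F_r,F_r]$ of length $2m$ satisfy
\[
\cl(w)=g^*\Bigl(1+O_r\Bigl(\frac{\log\log m}{\log m}\Bigr)\Bigr).
\]
\item If $1\le g=o(m)$, then $\log N_g(2m)=\bigl(1+\min(g/g^*,1)+o(1)\bigr)\,m\log q$.
\item There is $\delta=\delta(r)>0$ such that $N_g(2m)\le e^{-\delta g}M_g(m)$ whenever $(1-\delta)g^*\le g\le g^*$ and $m$ is large.
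\end{enumerate}
\end{theorem}

In the range of part (3), the exponential factor in Theorem~\ref{thm1} is $e^{-o(g)}$. Hence the range of Theorem~\ref{thm1} has the correct order, and the best constant $c$ is strictly less than $\frac12\log q$.

\subsection{Geometric applications}
Let $X$ be a connected CW-complex with fundamental group $F_r$. The commutator length of a null-homologous loop in $X$ is the least genus of an oriented surface with one boundary component that maps to $X$ and bounds the loop. Thus Theorem~\ref{thm1} counts the free homotopy classes with word length $2m$ and filling genus $g$.

Allowing the boundary to cover the loop several times leads to the stable commutator length $\scl(w)=\lim_n\cl(w^n)/n$. Calegari and Maher~\cite{cm} showed that for random words it has order $m/\log m$. Calegari and Walker~\cite[Theorem 4.1]{cw} proved that $\scl(w)/g^*\to2/3$ in probability for a uniformly random reduced word $w\in[F_r,F_r]$ of length $2m$. Combining this with Theorem~\ref{thm2}(1) gives the following.

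\begin{corollary}
For a uniformly random reduced word $w\in[F_r,F_r]$ of length $2m$, the ratio $\cl(w)/\scl(w)$ tends to $3/2$ in probability.
\end{corollary}

\subsection{Strategy of proof}
As in~\cite{ccn,es}, we represent words by ribbon graphs with one face. For fixed $g$, almost every class comes from a unique trivalent graph with long edges. When $g$ grows, short edges and vertices of higher degree cannot be ignored, and one word comes from many graphs. (The relations between the graphs of a single word are studied by Magee and Puder~\cite{mp}.) We remove this ambiguity by local foldings in the sense of Stallings~\cite{stallings}, which replace the vertices by finite pieces of the Cayley tree that we call cells.

The weighted count of the resulting diagrams is governed by a critical value of the generating function of cells. We identify this value with $\Delta(t)$ by using the resolvent of the Cayley tree. A single estimate for subgraphs then controls the error terms. Finally, an induction on subsurfaces shows that almost every diagram has minimal genus and is determined by its boundary word. This occupies Section~\ref{sec:thm1}. Theorem~\ref{thm2} is proven in Section~\ref{sec:thm2}, and Section~\ref{sec:conclusion} lists what remains open.

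\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

Throughout the paper, $C$ denotes a constant that may change from line to line. Unless stated otherwise, it and all implied constants depend only on $r$. Put
\[
h=2g-1,\qquad \tau=3h/m,\qquad \lambda=\lceil20\log m\rceil .
\]
In this section $g\le cm/\log m$. By choosing $c$ small, we may assume that $\tau\lambda$ is as small, and $m$ as large, as we need.

A \emph{ribbon graph} is a graph with a cyclic order on the half-edges at each vertex. It thickens to an oriented surface, whose boundary circles are its \emph{faces}. A one-face ribbon graph with $V$ vertices and $E$ edges has genus $g$ exactly when $E-V=h$. For a graph $\Gamma$, we write $|\Gamma|$ for its number of edges, and call $\Gamma$ \emph{leafless} if all its vertices have degree at least two in $\Gamma$. Edge labels are inverted when read backwards. We use two known facts.
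\begin{itemize}
\item (Culler~\cite{culler}.) A cyclically reduced word of commutator length $g\ge1$ can be read around the face of a one-face ribbon graph of genus $g$ whose edges are labeled by letters.
\item (Bacher--Vdovina~\cite{bv}.) The sum of $1/|\Aut|$ over the trivalent one-face ribbon graphs of genus $g$ is
\[
\mu_g=\frac{2\,(6g-5)!}{12^g\,g!\,(3g-3)!}.
\]
\end{itemize}
Note that $M_g(m)=\mu_g\kappa^hq^m\,m^{3h-1}/(3h-1)!$.

\subsection{Cells and diagrams}
Let $\TT$ be the Cayley tree of $F_r$.

\begin{definition}
A \emph{cell} of \emph{degree} $k$ is a sequence $(y_1,u_1,\dots,y_k,u_k)$ of letters $y_i$ and possibly empty words $u_i$, such that $u_1\cdots u_k=1$ in $F_r$ and each word $y_i^{-1}u_iy_{i+1}$ is reduced (indices modulo $k$). Its \emph{size} is $s=\frac12\sum|u_i|$. Put $o_i=u_1\cdots u_{i-1}$. The \emph{hull} is the subtree of $\TT$ spanned by the $o_i$, and the $i$th \emph{leg} is the edge from $o_i$ to $o_iy_i$. The \emph{multiplicity} of an edge of $\TT$ is half the number of times it is crossed by the closed path $y_1y_1^{-1}u_1\cdots y_ky_k^{-1}u_k$.

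A cell is \emph{tight} if every edge of its hull has multiplicity at least two. A tight cell is
\begin{itemize}
\item \emph{proper} if every leg has multiplicity one;
\item \emph{ordinary} if it is proper and $3\le k\le\lambda$;
\item \emph{plain} if $s=0$, and \emph{heavy} if $s>k\lambda$.
\end{itemize}
\end{definition}

There are no cells of degree one. In degree two or three, the closed path is a geodesic bigon or triangle, so no multiplicity exceeds one. The tight cells of these degrees are therefore plain and proper. There are $a_2=(q+1)q$ and $a_3=(q+1)q(q-1)$ of them, respectively.

Let $\Pi$ be the group of permutations of $\cS$ that commute with inversion. It is transitive on letters, and it acts on cells, preserving all the notions above.

\begin{lemma}\label{cells}
There are at most $(Ck)^kq^{3s/4}$ tight cells of degree $k$ and size $s$.
\end{lemma}
\begin{proof}
The multiplicities sum to $s+k$, so the hull has at most $n=\lfloor(s+k)/2\rfloor$ edges. The cell is determined by the $y_i$ and the $o_i$. Specify each $o_i$ by the nearest vertex of the tree spanned by $o_1,\dots,o_{i-1}$, its distance $n_i$ from that vertex, and a reduced word of length $n_i$. Since $\sum n_i\le n$, there are at most $(q+1)^k(2n+2)^k\binom{n+k}{k}q^n$ cells. Now use $(n+1)^k\le(Ck)^kq^{n/4}$ and $\binom{n+k}k\le C^kq^{n/4}$.
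\end{proof}

\begin{definition}
A \emph{list} is a sequence $\bQ=(Q_1,\dots,Q_V)$ of cells, each ordinary, plain, or heavy, whose degrees $k_i\ge3$ satisfy $\sum(k_i-2)=2h$. We write $s=\sum s_i$ for its total size and put $E=\frac12\sum k_i=V+h$. Thus $V\le2h$ and $h<E\le3h$.

A \emph{skeleton} consists of a list, a perfect matching of its $2E$ legs that produces a one-face ribbon graph with the cells as vertices, and integer edge lengths $\ell_e\ge1$ with $s+\sum\ell_e=m$.

A \emph{diagram} is a skeleton with a reduced word of length $\ell_e$ on each edge $e$. Read from either end, this word must begin with the letter of the leg at that end.

A list, skeleton, or diagram is \emph{ordinary} (respectively, \emph{plain}) if all its cells are.
\end{definition}

For a subgraph $\Gamma$ of a skeleton, let $\ell(\Gamma)$ be the total length of its edges, and let $\vol(\Gamma)$ be the sum of the degrees $k_i$ of its cells.

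Going around the face of a diagram, we read edge words alternating with the words $u_i$ of the cells. This \emph{boundary word} is cyclically reduced of length $2m$. It bounds a surface of genus $g$, because $u_1\cdots u_k=1$ in each cell.

Give each diagram the \emph{mass} $1/(V!\prod k_i)$. Two diagrams are isomorphic if they differ by renumbering and rotating cells, so an isomorphism class has total mass $1/|\Aut|$. Automorphisms act as rotations of the face. Hence $|\Aut|\le2m$, and $|\Aut|=1$ unless the boundary word is a proper power.

Define the \emph{weights} of a skeleton $K$ and of a list $\bQ$ by
\[
\wt(K)=\frac{1}{V!\prod k_i}\prod_e\frac{q^{\ell_e-1}}{q+1},\qquad
\wt(\bQ)=\frac{(2E-1)!!}{V!\prod k_i}\cdot\frac{q^{m-s}}{(q(q+1))^E}\binom{m-s-1}{E-1},
\]
with $\wt(\bQ)=0$ if $s\ge m$. The skeleta over $\bQ$ have total weight $p(\bQ)\wt(\bQ)$, where $p(\bQ)$ is the proportion of matchings that have one face. Let $p_0$ be this proportion when all $k_i=3$, so that
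\begin{equation}\label{p0}
p_0\,\frac{(6h-1)!!}{(2h)!\,3^{2h}}=\mu_g .
\end{equation}
We estimate these proportions by the classical method of hook characters (see~\cite{zagier}).

\begin{lemma}\label{oneface}
We have $p_0\asymp1/h$ and $p(\bQ)=p_0(1+O(d/h))$, where $d=\sum(k_i-3)=3h-E$. The proportion of matchings that have one face and contain $j$ prescribed pairs is at most $Cp_0(C/h)^j$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a permutation of $2n$ points with at most $b$ cycles of length less than three, and let $\alpha$ be a uniformly random involution without fixed points. Let $\chi_a$ be the character of the $a$th exterior power of the standard representation. The indicator function of the $2n$-cycles is $\frac1{2n}\sum_a(-1)^a\chi_a$. So $\sigma\alpha$ is a $2n$-cycle with probability
\begin{equation}\label{hook}
\frac1{2n}\sum_{a=0}^{2n-1}(-1)^a\chi_a(\sigma)\chi_a(\alpha)\binom{2n-1}{a}^{-1}.
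\end{equation}
Since $|\chi_a|=|\chi_{2n-1-a}|$, it suffices to bound the terms with $a<n$. On a permutation with cycle lengths $l_i$, we have $\sum_a\chi_a\cdot(-z)^a=(1-z)^{-1}\prod_i(1-z^{l_i})$. Therefore
\[
|\chi_a(\alpha)|=\binom{n-1}{\lfloor a/2\rfloor}\le\binom{2n-1}{a}^{1/2},\qquad
|\chi_a(\sigma)|\le2^b\sum_{i\le a/3}\binom{\lfloor2n/3\rfloor}{i}\le2^{b+1}(a+1)\binom{2n-1}{a}^{1/3}.
\]
The right-hand bounds show that the terms with $6\le a<n$ sum to $O(2^b/n)$. Each term with $1\le a\le5$ is $O(2^bn^{\lfloor a/2\rfloor+\lfloor a/3\rfloor-a})=O(2^b/n)$. Thus \eqref{hook} is $O(2^b/n)$, and it equals $1/n+O(1/n^2)$ if $b=0$ and $\sigma\alpha$ is odd.

Take $\sigma$ to be the rotation of the legs around the cells. Then $\sigma\alpha$ has sign $(-1)^{V+E}=-1$, so $p(\bQ)=1/E+O(1/E^2)$. Since $p_0>0$ by \eqref{p0}, the first two claims follow.

A proportion at most $(e/E)^j$ of the matchings contain $j$ given pairs. Glue these pairs, and let $\sigma'$ send each remaining leg to the next one along the boundary. The faces through the remaining legs are the cycles of $\sigma'\alpha'$, where $\alpha'$ is the rest of the matching. At most $2j$ cycles of $\sigma'$ are not cycles of $\sigma$. So the conditional probability of one face is $O(4^j/(E-j+1))=O(4^j(j+1)/E)$, which proves the last claim.
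\end{proof}

\subsection{Computing the main term}
We will show that $N_g(2m)=Z(1+O(\tau))$, where
\[
Z=p_0\sum_{\bQ\text{ ordinary}}\wt(\bQ).
\]
First we evaluate $Z$. Let $a_k(x)=\sum(x/q)^s$, summed over the proper cells of degree $k$. By Lemma~\ref{cells}, this function is holomorphic for $|x|<q^{1/4}$, and $|a_k(x)|\le(Ck)^k$ for $|x|\le q^{1/5}$. Put $x=e^{-t}$ and $A=q(q+1)(e^t-1)$, and define
\[
S=\frac A2\phi^2-\sum_{k\ge3}\frac{a_k(x)}k\phi^k .
\]
The substitution $\phi=tz/(q-1)$ turns $S$ into a formal series
\[
S=\frac{t^3}{6\kappa}\bigl(3z^2-2z^3+O(t)\bigr)\in\RR[z][[t]].
\]
It has a unique critical point $z\in\RR[[t]]$ with $z=1+O(t)$.

\begin{lemma}\label{critical}
The value of $S$ at this critical point is $\Delta(t)$.
\end{lemma}
\begin{proof}
Let $u=\sqrt{x/q}$. We compute in two ways the series
\[
W=\sum_{n\ge1}\frac{J^n}{n}\sum_{\substack{w_1,\dots,w_n\in F_r\\ w_1\cdots w_n=1}}u^{|w_1|+\dots+|w_n|}.
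\]
It is the exponential generating function of closed paths in $\TT$, up to translation, that have $n$ labeled marks and are geodesic between consecutive marks.

Let $\mathcal A$ be the adjacency operator of $\TT$, and put $\zeta(t)=u^{-1}+qu=2\sqrt q\cosh(t/2)$. For small $u$, one checks directly that the operator $\mathcal G$ with entries $u^{\operatorname{dist}(\cdot,\cdot)}$ equals $(u^{-1}-u)(\zeta-\mathcal A)^{-1}$; compare~\cite{kesten}. So the diagonal entry of $\log(\zeta-\mathcal A)$ has $\zeta$-derivative $u/(1-u^2)$. Up to an additive constant, this entry is therefore
\[
\Lambda(t)=\frac t2-\frac{q-1}2\log(q-e^{-t}).
\]
Since $W$ is the diagonal entry of $-\log(1-J\mathcal G)$, we obtain
\begin{equation}\label{W1}
W=\Lambda(t)-\Lambda(t'),\qquad\text{where }\zeta(t')=\zeta(t)-J(u^{-1}-u)\text{ and }t'=t+O(J).
\end{equation}

Next, cut a marked path at every edge that it crosses exactly twice. On each remaining component of its image, the path traces a \emph{marked cell}. This is defined like a proper cell, except that at some of the points $o_i$ there is a mark in place of a leg, with the letter $y_i$ omitted. The marked cells are joined along legs with inverse letters to form a tree. Conversely, every such tree arises from a unique marked path. Indeed, the legs of each cell are distinct edges outside its hull, so different cells develop onto disjoint subtrees of $\TT$.

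Let $U(\phi,J)=\sum(x/q)^s\phi^kJ^n/(k+n)$, summed over marked cells with $k$ legs and $n$ marks, where $k+n\ge1$. By the proof of Lemma~\ref{cells}, its coefficients are holomorphic for $|x|<q^{1/4}$. We have $U(\phi,0)=\sum_{k\ge2}a_k(x)\phi^k/k$, and the coefficient of $\phi J$ is $q+1$.

By $\Pi$-symmetry, the condition on letters across an edge of the tree contributes a factor $1/(q+1)$. So each such edge has weight $\omega=x/(q(q+1))$. The generating function $\phi_0=O(J)$ of the branches that can be attached to a given leg is determined by $\phi_0=\omega\,\partial_\phi U(\phi_0,J)$. Trees with a distinguished vertex are counted by $U(\phi_0,J)$, and trees with a distinguished edge by $\phi_0^2/(2\omega)$. A tree has one more vertex than it has edges, so
\begin{equation}\label{W2}
W=\Phi(\phi_0),\qquad\Phi'(\phi_0)=0,\qquad\text{where }\Phi(\phi)=U(\phi,J)-\frac{\phi^2}{2\omega}.
\end{equation}
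Note that $\Phi=-S$ when $J=0$. The coefficients of $\phi_0$ are polynomials in $A^{-1}$ and the coefficients of $U$. Hence \eqref{W1} and \eqref{W2} continue coefficientwise to an identity in $\RR((t))[[J]]$.

Now substitute $\phi=tz/(q-1)$ and $J=\frac{q}{4(q-1)}t^2(1-\xi^2)$. Then
\[
\Phi=U(0,J)-\frac{t^3}{6\kappa}\Bigl(3z^2-2z^3-\frac32(1-\xi^2)z+O(t)\Bigr)\in\RR[z,\xi][[t]].
\]
By Hensel's lemma, $\Phi$ has a unique critical point $z_\xi=(1-\xi)/2+O(t)$ in $\RR[\xi^{\pm1}][[t]]$. It vanishes at $\xi=1$, so its expansion about $\xi=1$ is the critical point $\phi_0$. Similarly, $t'^2=t^2(\xi^2+O(t))$, so $t'=t\xi+O(t^2)$ lies in the same ring. Thus $\Phi=\Lambda(t)-\Lambda(t')$ at $z=z_\xi$, as an identity in $\RR[\xi^{\pm1}][[t]]$.

Finally, set $\xi=-1$. Then $J=0$, $t'=-t$, and $z_\xi=1+O(t)$. The critical value of $S$ is therefore $\Lambda(-t)-\Lambda(t)=\Delta(t)$.
\end{proof}

We need a saddle-point estimate that is uniform down to $h=1$.

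\begin{lemma}\label{saddle}
Let $f$ and $b$ be holomorphic on a closed annulus $\Omega$ whose interior contains the unit circle. Suppose that $f(1)=1$, that $f'(1)=0$, and that for some $\delta>0$,
\[
|f(e^{i\theta})|\le e^{-\delta\theta^2}\quad(|\theta|\le\pi),\qquad\Bigl|\oint bf^h\,dz\Bigr|\ge\delta h^{-1/2}\quad(h\ge1).
\]
Let $\tilde f,\tilde b$ be holomorphic and within $\varepsilon$ of $f,b$ on $\Omega$, with $\varepsilon$ small. Then $\tilde f$ has a unique critical point $z_*$ near $1$, and
\[
\oint\tilde b\tilde f^h\,dz=(1+O(\varepsilon))\,\tilde f(z_*)^h\oint bf^h\,dz,
\]
with an implied constant depending only on $f$, $b$, and $\Omega$.
\end{lemma}
\begin{proof}
The hypotheses give $\operatorname{Re}f''(1)\ge2\delta$. So there is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the point $z_*$ exists and $|\tilde f(z_*e^{i\theta})|\le|\tilde f(z_*)|e^{-\delta\theta^2/2}$ for $|\theta|\le\pi$. Integrating over $|z|=|z_*|$ shows that the quotient of $\oint\tilde b\tilde f^h\,dz$ by $\tilde f(z_*)^h\oint bf^h\,dz$ is bounded independently of $h$. Apply this to $f+\eta(\tilde f-f)$ and $b+\eta(\tilde b-b)$ for complex $|\eta|\le\varepsilon_0/\varepsilon$. The quotient is a bounded holomorphic function of $\eta$ that equals $1$ at $\eta=0$. By the Schwarz lemma, it is $1+O(\varepsilon)$ at $\eta=1$.
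\end{proof}

\begin{lemma}\label{mainterm}
We have $Z=M_g(m)e^{h\Psi(\tau)}(1+O(\tau))$.
\end{lemma}
\begin{proof}
Let $S_\lambda$ be $S$ with the terms $k>\lambda$ omitted. By the definition of $\wt(\bQ)$, we have $Z=q^m[x^m]G$, where
\[
G=p_0\sum_{V}\frac{(2E-1)!!}{V!\,A^E}[\phi^{2E}]\Bigl(\sum_{k=3}^\lambda\frac{a_k(x)}{k}\phi^k\Bigr)^V
=p_0\frac{(2h-1)!!}{A^h}[\phi^{2h}]\Bigl(\frac{2S_\lambda}{A\phi^2}\Bigr)^{-h-1/2}.
\]
Here $E=V+h$, and the second equality is the binomial series.

Write $S_\lambda=t^3P_t(z)/(6\kappa)$, with $\phi=tz/(q-1)$. For $4\le k\le\lambda$ we have $|a_k(x)|\le C(C\lambda)^{k-4}$. So there is a constant $c_1>0$ such that $P_t(z)=3z^2-2z^3+O(|t|)$ for $|t|\le c_1/\lambda$ and $|z|\le2$. For such $t\neq0$, Cauchy's formula gives
\[
G=p_0(2h-1)!!\Bigl(\frac{3\kappa}{t^3}\Bigr)^h\frac1{2\pi i}\oint_{|z|=1}P_t(z)^{-h}\Bigl(\frac{2S_\lambda}{A\phi^2}\Bigr)^{-1/2}\frac{dz}z .
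\]
Apply Lemma~\ref{saddle} on $4/5\le|z|\le5/4$, with $f=1/(3z^2-2z^3)$ and $b=z^{-1}(1-2z/3)^{-1/2}$. This is permitted because
\[
\frac1{2\pi i}\oint bf^h\,dz=\frac{(6h-1)!!}{27^h(2h-1)!!\,(2h)!}\asymp h^{-1/2}.
\]
Using \eqref{p0}, we get $G=\mu_g\kappa^ht^{-3h}P_t(z_*)^{-h}(1+O(|t|))$.

The function $P_t(z_*)$ is holomorphic and bounded for $|t|\le c_1/\lambda$. By Lemma~\ref{critical}, it agrees with $6\kappa\Delta(t)/t^3$ modulo $t^{\lambda-2}$. Since $\tau\lambda$ is small, the Schwarz lemma shows that the two functions differ by $O(e^{-\lambda})=O(m^{-20})$ for $|t|\le2\tau$. Hence
\[
G=\mu_g\,(6\Delta(t))^{-h}(1+O(\tau))\qquad(0<|t|\le2\tau).
\]

In the disc $|x|\le q^{1/5}$, the only pole of $G$ is $x=1$. On the boundary circle, the first formula for $G$ gives $|G|\le m^{Ch}$. Therefore
\[
[x^m]G=\frac1{2\pi i}\oint_{|t|=\tau}e^{mt}G\,dt+O(m^{Ch}q^{-m/5}),
\]
and the last term is $O(q^{-m/6})$. Put $t=\tau z$, and apply Lemma~\ref{saddle} with
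\[
b=1,\qquad f=\frac{e^{3(z-1)}}{z^3},\qquad\tilde f=\frac{e^{3(z-1)}\tau^3}{6\kappa\Delta(\tau z)}.
\]
Here $\frac1{2\pi i}\oint f^h\,dz=e^{-3h}(3h)^{3h-1}/(3h-1)!\asymp h^{-1/2}$, and the critical value of $\tilde f$ is $e^{\Psi(\tau)}$. The integral over $|t|=\tau$ thus contributes
\[
\mu_g\kappa^h\frac{m^{3h-1}}{(3h-1)!}\,e^{h\Psi(\tau)}(1+O(\tau)).
\]
By Stirling's formula, this is at least $m^{-1}(m^3/Ch^2)^h\gg m^2$, so it absorbs the term $O(q^{-m/6})$.
\end{proof}

The proof shows that $Z\gg m^2q^m$, so any quantity that is $O(q^m)$ is $O(\tau Z)$. This applies to the number of classes of length $2m$ that are proper powers. It also applies to lists with $s>m/2$: by Lemma~\ref{cells}, their total weight and the total mass of their diagrams are at most $m^{Ch}q^{7m/8}\le q^m$. \emph{In the remaining estimates of this section, we discard these lists and assume $s\le m/2$.}

\subsection{Counting the diagrams}
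For a cell $Q$ of degree $k$ and size $s$, put $\rho(Q)=(1+s)e^{3k}$ if $Q$ is not heavy, and $\rho(Q)=m^2(1+s)e^{3k}$ if it is. For a subgraph $\Gamma$ of a skeleton, let $\rho(\Gamma)$ be the product of $\rho$ over its cells. For $v\ge1$, $j\ge0$, and $L\ge1$, define
\[
\Xi_L(v,j)=\sum_K\wt(K)\sum_\Gamma\rho(\Gamma)e^{-\ell(\Gamma)/L}.
\]
Here $K$ ranges over all skeleta, and $\Gamma$ over the subgraphs of $K$ that have $v$ vertices and $j$ edges and contain every non-ordinary cell. Let $\Xi'_L(v,j)$ be the contribution of the non-ordinary skeleta.

\begin{lemma}\label{subgraphs}
The ordinary skeleta have total weight $Z(1+O(\tau))$. Moreover,
\[
\Xi_L(v,j)\le C^{v+j}(\tau L)^jh^{\max(v-j,-1)}Z,
\]
and $\Xi'_L(v,j)$ satisfies the same bound multiplied by $\tau$.
\end{lemma}
\begin{proof}
For $n\ge m/2$ and $1\le i\le3h$, we have
\begin{equation}\label{binom}
\binom{n-1}{i-1}\le3\tau\binom{n-1}{i}.
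\end{equation}
Fix cells $Q_1,\dots,Q_v$, and consider the lists that begin with them and are otherwise ordinary. Replace each $Q_i$ by $k_i-2$ copies of a fixed ordinary cell of degree three. This is an injection into the ordinary lists. It raises both $V$ and $E$ by $\sum_{i\le v}(k_i-3)$, so it does not decrease $(2E-1)!!/V!$. By \eqref{binom}, the lists in question have total weight at most
\begin{equation}\label{replace}
\frac Z{p_0}\prod_{i\le v}q^{-s_i}(C\tau)^{k_i-3}.
\end{equation}

Let $4\le k\le m$. By Lemma~\ref{cells}, the sum of $\rho(Q)q^{-s}$ over the heavy cells of degree $k$ is at most $m^2(Ck)^kq^{-k\lambda/5}\le C^k$. Over the plain cells it is at most $C^k$. Over the remaining ordinary cells it is at most $C(C\lambda)^{k-4}$. Since $\tau\lambda$ is small, summing over the cells that can occur in a list gives
\begin{equation}\label{cellsum}
\sum_{Q:\,k\ge4}2^k\rho(Q)q^{-s}(C\tau)^{k-3}\ll\tau .
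\end{equation}
The cells of degree three, which are all ordinary, would contribute $O(1)$ to this sum.

Taking $v=1$ in \eqref{replace} and using \eqref{cellsum}, we find $\sum_{\bQ\text{ ordinary}}d\cdot\wt(\bQ)\ll h\tau Z/p_0$. With Lemma~\ref{oneface}, this proves the first claim.

To bound $\Xi_L(v,j)$, we may assume that the vertices of $\Gamma$ are the first $v$ cells, at the cost of a factor $(2h)^v/v!$. Its edges can then be chosen in at most $2^{k_1+\dots+k_v}(2j)^j$ ways. For each choice, the proportion of matchings that contain these edges and have one face is at most $Cp_0(C/h)^j$.

The edge lengths form a composition of $n=m-s\ge m/2$ into $E$ parts. We claim that the average of $e^{-\ell(\Gamma)/L}$ over these compositions is at most $(C\tau L)^j$. If $j<E$, the average is at most $L^j\binom{n-1}{E-j-1}/\binom{n-1}{E-1}$, and \eqref{binom} applies. If $j=E$, it is $e^{-n/L}\le(EL/n)^E$.

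Combining these estimates with \eqref{replace} and \eqref{cellsum} gives
\[
\Xi_L(v,j)\le C^{v+j}(\tau L)^j\,\frac{h^{v-j}j^j}{v!}\,Z.
\]
The stated bound follows from $j^v/v!\le e^j$ and $j\le3h$. In $\Xi'_L$, one of the $v$ cells has degree at least four, so \eqref{cellsum} supplies the extra factor $\tau$.
\end{proof}

We now pass from skeleta to diagrams by a loop expansion of the kind used in statistical mechanics~\cite{cc}. The transition matrix for reduced words is symmetric, with eigenvalue $q$ on the constants and all other eigenvalues $\pm1$. So the number of reduced words of length $\ell$ with given first and last letters is
\begin{equation}\label{transfer}
\frac{q^{\ell-1}}{q+1}(1+\epsilon),\qquad|\epsilon|\le(q+1)q^{1-\ell}\le Ce^{-\ell},
\end{equation}
where $\epsilon$ has mean zero as a function of either letter. The diagrams over a skeleton $K$ thus have mass $\wt(K)\prod_e(1+\epsilon_e)$.

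Call a set $\mathcal X$ of skeleta \emph{symmetric} if it is closed under applying an element of $\Pi$ to any single cell. Expand the product as a sum over sets $T$ of edges. If some cell meets exactly one half-edge of $T$, the term vanishes on averaging over $\Pi$ at that cell. Hence the diagrams over a symmetric set $\mathcal X$ have mass
\begin{equation}\label{loop}
\sum_{K\in\mathcal X}\wt(K)\sum_{T\text{ leafless}}\epsilon_T,\qquad\text{where }\epsilon_\varnothing=1\text{ and }|\epsilon_T|\le C^{|T|}e^{-\ell(T)}.
\end{equation}

\begin{definition}
A non-ordinary skeleton or diagram is \emph{exceptional} if it has a subgraph $\Gamma_0$ with the following properties: $\Gamma_0$ contains every non-ordinary cell; $\ell(\Gamma_0)\le2\lambda\vol(\Gamma_0)$; and each component of $\Gamma_0$ that is a tree either has volume greater than $\lambda$ or is a single heavy cell.
\end{definition}

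\begin{lemma}\label{mass}
The ordinary diagrams have mass $Z(1+O(\tau))$, and the exceptional diagrams have mass $O(\tau Z)$.
\end{lemma}
\begin{proof}
Both sets of skeleta are symmetric. For ordinary skeleta, the term $T=\varnothing$ of \eqref{loop} gives $Z(1+O(\tau))$. The other terms contribute at most $\sum_{1\le v\le j}C^j\,\Xi_1(v,j)\ll\tau Z$.

For each exceptional skeleton, fix one $\Gamma_0$. Given $T$, let $\Gamma=\Gamma_0\cup T$ have $v$ vertices and $j$ edges. At most $2^j$ choices of $T$ give the same $\Gamma$. The graph $\Gamma$ has at least $(v-j)_+=\max(v-j,0)$ tree components. Each is a component of $\Gamma_0$, because every component of $T$ contains a cycle. It follows that $\rho(\Gamma)\ge e^{2\vol(\Gamma_0)}m^{2(v-j)_+}$, and so
\[
e^{-\ell(T)}\le e^{2\vol(\Gamma_0)}e^{-\ell(\Gamma)/\lambda}\le m^{-2(v-j)_+}\rho(\Gamma)e^{-\ell(\Gamma)/\lambda}.
\]
The mass is therefore at most
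\[
\sum_{v,j}C^jm^{-2(v-j)_+}\,\Xi'_\lambda(v,j)\le\tau Z\sum_{v,j}C^{v+j}(\tau\lambda)^jm^{-(v-j)_+}\ll\tau Z.\qedhere
\]
\end{proof}

\subsection{A conjugacy class bounds one ordinary diagram on average}
We begin with the upper bound. In the next lemma, the total size is unrestricted.

\begin{lemma}\label{exist}
Every cyclically reduced word $w$ of length $2m$ and commutator length $g$ is the boundary word of an ordinary or exceptional diagram.
\end{lemma}
\begin{proof}
Let $Y$ be a ribbon graph for $w$ given by Culler's theorem. A subtree $P$ of $Y$ defines a cell. Its legs are the half-edges at vertices of $P$ that are not in $P$, in their cyclic order around $P$. Its words $u_i$ are the subwords of $w$ read between them, and its size is $|P|$. The labels develop $P$ into $\TT$, and the multiplicity of an edge of $\TT$ is the number of edges and legs of $P$ that land on it.

Start with the spanning forest of $Y$ that has no edges. Whenever some component has a leg of multiplicity at least two whose edge leads to a different component, add that edge to the forest. Multiplicities never decrease, so the cells of all components remain tight. When the process stops, each leg of multiplicity at least two lies on an edge with both ends in the same component.

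Contract the components whose cells are ordinary or heavy, and keep their cells. Among the remaining vertices, suppress those of degree two and regard the others as plain cells. The result is a diagram with boundary word $w$.

Let $P$ be an uncontracted component, whose cell has degree $k$ and size $s$. If $k=2$, then $P$ is a single suppressed vertex. Otherwise $s\le k\lambda$, and either $k>\lambda$ or the cell is not proper. Let $P^+$ be the subgraph of $Y$ induced on the vertices of $P$. It has at most $s+k\le2\lambda k$ edges, and it contains a cycle if $k\le\lambda$. Let $\Gamma_P$ consist of the vertices and edges of the skeleton that lie entirely in $P^+$. It is obtained from $P^+$ by deleting dangling paths, so it is connected and has the same cycles. Also $\vol(\Gamma_P)\ge k$, because $k-2$ is the sum of $\deg-2$ over the vertices of $P$.

If the diagram is not ordinary, then the union of the graphs $\Gamma_P$ and the heavy cells can serve as $\Gamma_0$.
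\end{proof}

A class that is not a proper power accounts for diagrams of total mass at least one. So Lemmas~\ref{mass} and~\ref{exist}, with the remarks after Lemma~\ref{mainterm}, give
\begin{equation}\label{upper}
N_g(2m)\le Z(1+O(\tau)).
\end{equation}

For the lower bound, let $D$ be an ordinary diagram. Form a labeled graph $X$ from the disjoint union of the hulls of its cells. For each edge of $D$, add a path that carries the edge word and joins the points $o_i$ of the two legs. Call the unit edges of these paths \emph{outer}. The graph $X$ has at most $m$ edges and at most $m$ vertices, and collapsing the hulls is a homotopy equivalence onto the skeleton.

Since the cells are proper, the labels define an immersion of $X$ into the rose $R$ with $\pi_1R=F_r$. The boundary word lifts to an immersed loop in $X$, which crosses each outer edge exactly twice and each hull edge at least four times. Consequently, \emph{$X$ and this loop determine $D$ up to isomorphism}.

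\begin{definition}
An ordinary diagram is \emph{rigid} if the following conditions hold.
\begin{itemize}
\item[(R1)] Every leafless subgraph $\Gamma$ of the skeleton with $\chi(\Gamma)<0$ has $\ell(\Gamma)\ge4\lambda|\Gamma|$.
\item[(R2)] If a reduced path of length $\lambda$ in $X$ lies within one edge of the skeleton, then no other reduced path in $X$ has the same label.
\item[(R3)] If two embedded cycles of the skeleton are equal or disjoint, then there is no label-preserving isomorphism, other than the identity, between the corresponding cycles of $X$.
\end{itemize}
\end{definition}

\begin{lemma}\label{generic}
The ordinary diagrams that are not rigid have mass $O(\tau Z)$.
\end{lemma}
\begin{proof}
\emph{Case 1: (R1) fails.} This is a symmetric condition on the skeleton. Fix a subgraph $\Gamma_1$ that violates (R1), and put $\Gamma=\Gamma_1\cup T$ in \eqref{loop}. Then $\Gamma$ is leafless, $\chi(\Gamma)<0$, and $e^{-\ell(T)}\le e^{4|\Gamma|}e^{-\ell(\Gamma)/\lambda}$. The mass is at most
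\[
\sum_{1\le v<j}C^j\,\Xi_\lambda(v,j)\ll\frac{(\tau\lambda)^2}{h}Z=\frac{3\lambda^2}{m}\,\tau Z\ll\tau Z .
\]

\emph{Case 2: (R1) holds and (R2) fails.} Fix the skeleton, which determines $X$ as an unlabeled graph. By (R1), a connected subgraph of $X$ with at most $3\lambda$ edges has at most one cycle. So if two distinct reduced paths of length $\lambda$ have the same endpoints, their union has exactly one cycle and contains every other such path. These paths are distinguished by their winding numbers, so there are $O(\lambda)$ of them. Hence there are $O(m^3\lambda)$ pairs of paths $\eta\ne\eta'$ to consider in (R2), where $\eta$ lies within an edge of the skeleton.

Suppose that $\eta$ and $\eta'$ have the same label. Since $X\to R$ is an immersion, they never use the same edge at the same step. So the label of each edge of $\eta$ is tied to the label of a different edge. Given all labels outside $\eta$, this leaves at most $(q+1)^{\lambda/2}$ labelings of $\eta$, while \eqref{transfer} shows that $\gg q^\lambda$ labelings are available. As $\sqrt{q+1}/q\le2/3$, condition (R2) fails for a proportion $O(m^3\lambda(2/3)^\lambda)=O(1/m)$ of the diagrams over the skeleton.

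\emph{Case 3: (R3) fails.} Fix the skeleton and the union $\Gamma_1$ of the one or two cycles. The corresponding cycles of $X$ have length at most $\ell(\Gamma_1)\rho(\Gamma_1)$, so there are at most $2\ell(\Gamma_1)\rho(\Gamma_1)$ isomorphisms to consider. A label-preserving isomorphism other than the identity sends no edge to itself. It therefore allows at most $(q+1)^{\ell(\Gamma_1)/2}$ labelings of the outer edges of $\Gamma_1$. Since $2/3<e^{-1/3}$, the number of offending labelings of $\Gamma_1$ is at most
\[
C^{|\Gamma_1|}\rho(\Gamma_1)e^{-\ell(\Gamma_1)/3}\prod_{e\in\Gamma_1}\frac{q^{\ell_e-1}}{q+1}.
\]
This bound is unchanged when $\Pi$ acts on a cell, so we may expand over the other edges as in \eqref{loop}. Taking $\Gamma=\Gamma_1\cup T$, we find that the mass is at most $\sum_{1\le v\le j}C^j\,\Xi_3(v,j)\ll\tau Z$.
\end{proof}

Fix a rigid diagram, and let $\widehat X\to R$ be the covering obtained by attaching trees to $X$. For a subgraph $\Gamma$ of the skeleton, let $\Sigma_\Gamma$ be its thickening. Its boundary maps to $X$ by following the edges of $\Gamma$ and the paths $u_i$ in the hulls, and this map extends over $\Sigma_\Gamma$. When $\Gamma$ is the whole skeleton, the extension is a homotopy equivalence.

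\begin{lemma}\label{lift}
Let $\Sigma$ be a compact oriented surface without closed components, with $\partial\Sigma=\partial\Sigma_\Gamma$ as oriented manifolds. Let $f:\Sigma\to R$ extend the map $\partial\Sigma_\Gamma\to X\to R$. If $\chi(\Sigma)\ge\chi(\Gamma)$, then $\chi(\Sigma)=\chi(\Gamma)$, and $f$ has a lift to $\widehat X$ that extends the given map on the boundary.
\end{lemma}
\begin{proof}
The statement is unaffected by a homotopy of the boundary map within $X$, since we can attach collars to $\Sigma$. We induct on the total number of vertices and edges of $\Gamma$. The empty case is trivial.

\emph{Case 1: $\Gamma$ has an isolated vertex.} The corresponding boundary loop is null-homotopic in $X$. Cap it off in $\Sigma$ with a disc, discard its component if that becomes closed, and delete the vertex from $\Gamma$. This leaves $\chi(\Sigma)-\chi(\Gamma)$ unchanged if the component was a disc, and increases it otherwise. By induction, the component was a disc, the Euler characteristics are equal, and the other components lift. The disc lifts as well.

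\emph{Case 2: $\Gamma$ has a vertex of degree one.} Deleting this vertex and its edge changes the boundary by a homotopy in $X$ and preserves $\chi(\Gamma)$. The inductive hypothesis applies.

\emph{Case 3: $\Gamma$ is leafless.} Tighten the boundary loops inside the hulls. They become immersed loops that together cross each outer edge of $\Gamma$ exactly twice. Homotope $f$, relative to the boundary, to be transverse to the midpoints of the edges of $R$. The arcs in the preimage of these midpoints pair each boundary letter with an inverse letter. We claim that some arc joins the two crossings of a single outer edge.

The pairing defines a ribbon graph $Y$ with one edge for each arc. Its vertices are the boundary circles of the surface obtained by cutting $\Sigma$ along all the arcs. Thus $\chi(Y)\ge\chi(\Sigma)\ge\chi(\Gamma)$. All degrees in $Y$ are at least two, because the boundary words are cyclically reduced. So at most $-6\chi(Y)\le-6\chi(\Gamma)$ corners between consecutive boundary letters lie at vertices of degree three or more.

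If $\chi(\Gamma)=0$, then $\Gamma$ is a disjoint union of cycles and there are no such corners. The pairing then identifies each boundary loop with the reverse of another, preserving labels. The claim follows from (R3).

If $\chi(\Gamma)<0$, then (R1) gives $\sum_{e\in\Gamma}\lfloor\ell_e/\lambda\rfloor>3|\Gamma|>-3\chi(\Gamma)$. So the boundary contains more than $-6\chi(\Gamma)$ disjoint subwords of length $\lambda$, each running within one edge of $\Gamma$. One of them has only vertices of degree two at its interior corners. It is paired with a subword which, read backwards, is a reduced path in $X$ with the same label. The claim follows from (R2).

Cut $\Sigma$ along the arc given by the claim, and let $e$ be the edge of $\Gamma$ containing the outer edge in question. Map both copies of the arc to the midpoint of that outer edge. The new boundary is that of $\Sigma_\Gamma$ cut across $e$, so it is homotopic in $X$ to $\partial\Sigma_{\Gamma-e}$. Both Euler characteristics have increased by one. By induction they are equal, and the cut surface lifts. The lift agrees on the two copies of the arc, so it descends to $\Sigma$.
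\end{proof}

Apply Lemma~\ref{lift} with $\Gamma$ equal to the whole skeleton. It shows that the boundary word of a rigid diagram has commutator length exactly $g$.

Now suppose that two rigid diagrams, with graphs $X$ and $X'$, have the same boundary word. Base both graphs at the same position of this word. The lemma shows that each of the subgroups $\pi_1X$ and $\pi_1X'$ of $F_r$ contains the other. So $X$ and $X'$ are both the core of the same based covering of $R$, and their boundary loops agree by uniqueness of path lifting. The two diagrams are therefore isomorphic.

An isomorphism class has mass at most one, so Lemmas~\ref{mass} and~\ref{generic} give $N_g(2m)\ge Z(1-O(\tau))$. Together with \eqref{upper} and Lemma~\ref{mainterm}, this proves Theorem~\ref{thm1}. Corollary~\ref{cor1} follows from $h\Psi(\tau)=-9\beta h^3/m^2+O(h^5/m^4)$. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

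We keep the notation $h=2g-1$ and $\tau=3h/m$, but now assume only that $\tau\le1$. Stirling's formula gives
\begin{equation}\label{stirling}
\log M_g(m)=\Bigl(1+\frac g{g^*}\Bigr)m\log q+O\Bigl(\frac{m\log\log m}{\log m}\Bigr)\qquad(1\le g\le g^*).
\end{equation}

\subsection{Counting the plain diagrams}
By Culler's theorem, every class of length $2m$ and commutator length $g$ is the boundary of a plain diagram.

\begin{lemma}\label{crude}
The number of reduced words of length $2m$ and commutator length $g$ is at most
\[
m^{C}e^{Ch\tau}M_g(m).
\]
For positive integers $n$ and $L$, the number of classes that bound a plain diagram with at most $n$ edges longer than $L$ is at most $2^n\exp(-\frac h2e^{-\tau L})$ times this quantity.
\end{lemma}
\begin{proof}
We bound the mass of the plain diagrams with total edge length $m'\le m$, ignoring the one-face condition. For a given $d=2h-V=3h-E$, there are at most $\binom{2h}d$ degree sequences, and $(2E-1)!!/V!\le(6h-1)!!/(2h)!$. For each degree sequence, the number of choices of cells, divided by $\prod k_i$, is at most $(a_3/3)^{2h}C^d$. By \eqref{transfer}, the edge lengths and edge words can be chosen in at most
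\[
q^{m'}e^{m\tau}\Bigl(\sum_{\ell\ge1}\frac{1+Ce^{-\ell}}{q(q+1)}e^{-\tau\ell}\Bigr)^E\le q^{m'}e^{3h}\Bigl(\frac{1+C\tau}{q(q+1)\tau}\Bigr)^{3h-d}
\]
ways. Summing over $d$ and using \eqref{p0}, we see that the mass is at most
\[
q^{m'}\frac{\mu_g}{p_0}\kappa^h\Bigl(\frac e\tau\Bigr)^{3h}e^{Ch\tau}\le q^{m'-m}m^Ce^{Ch\tau}M_g(m).
\]
Each class accounts for mass at least $1/(2m)$. A class of length $2m'$ contains at most $4mq^{m-m'}$ reduced words of length $2m$. Summing over $m'$ proves the first claim.

For the second claim, take $m'=m$ and insert a factor $1/2$ for each edge longer than $L$. After enlarging $C$, this multiplies the bound for the sum over $\ell$ by $1-\frac12e^{-\tau L}$. The claim follows because $E\ge h$.
\end{proof}

\subsection{The commutator length of a typical word}
By Sharp's theorem, a uniformly random reduced word of length $2m$ lies in $[F_r,F_r]$ with probability $\gg m^{-r/2}$. So for part (1), it suffices to bound the probability of failure before conditioning on this event.

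By Lemma~\ref{crude} and \eqref{stirling}, if $C$ is large, then at most $q^{2m}e^{-m/\log m}$ of these words have commutator length below $g^*(1-C\log\log m/\log m)$.

For the other direction, we use the equidistribution of subwords at the logarithmic scale, an idea that is also central to~\cite{cm,cw}. Cut the random word into blocks of length $L=\lfloor\log_q(m/\log^7m)\rfloor$ and a shorter remainder. Let $n_L=(q+1)q^{L-1}$. By \eqref{transfer}, conditionally on the first $i-2$ blocks, the $i$th block equals a given reduced word with probability $(1+O(q^{-L}))/n_L$. Apply the Chernoff bound to the odd and even blocks separately. With probability $1-O(me^{-(\log m)^2/C})$, every reduced word of length $L$ occurs as a block $\nu(1+O(\log^{-2}m))$ times, where $\nu=2m/(Ln_L)\asymp\log^6m$.

In that case we can pair blocks with inverse blocks, leaving $O(m/\log^2m)$ letters. If the word lies in $[F_r,F_r]$, these letters can be paired with their inverses. Gluing the pairs gives a one-face ribbon graph with at most $m/L+O(m/\log^2m)$ edges. Its genus is at most half its number of edges, so
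\[
\cl(w)\le\frac m{2L}+O\Bigl(\frac m{\log^2m}\Bigr)=g^*\Bigl(1+O\Bigl(\frac{\log\log m}{\log m}\Bigr)\Bigr).
\]
This proves part (1).

\subsection{The growth rate for $g=o(m)$}
The upper bound in part (2) follows from Lemma~\ref{crude} and \eqref{stirling} if $g\le g^*$, and is trivial otherwise. The lower bound follows from Theorem~\ref{thm1} if $g\le cm/\log m$, so assume $g>cm/\log m$.

Fix $0<\varepsilon<1$, and put
\[
n=12g,\qquad m_1=\lfloor(1-\varepsilon)m\min(g/g^*,1)\rfloor,\qquad m_2=m-m_1-2n-6 .
\]
By part (1), there are $q^{2m_1-o(m)}$ reduced words $v_1$ of length $2m_1$ with $\cl(v_1)\le g-5$. By Theorem~\ref{thm1}, there are at least $q^{m_2}$ reduced commutators $v_2$ of length $2m_2$.

Let $a,b$ be two distinct generators. Let $y$ be a positive word with $n$ letters $a$ and $n$ letters $b$ that begins with $a$ and ends with $b$, and put $z=ya^{-n}b^{-n}$. We can choose $x_1,x_2,x_3$ among the four commutators $[a^{\pm1},b^{\pm1}]$, independently of $y$, so that
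\[
w=v_1x_1v_2x_2zx_3
\]
is cyclically reduced of length $2m$.

If $y=a^nb^n$, then $\cl(w)\le g$. If $y=(ab)^n$, then a word that occurs in the cyclic word $z$ together with its inverse has length at most two. So a plain diagram for $z$ has at least $n$ edges. This gives $6\cl(z)-3\ge n$, and hence $\cl(w)\ge\cl(z)-(g-1)>g$.

We can pass between these two choices of $y$ by transposing adjacent letters, keeping the first and last letters fixed. Each transposition multiplies $w$ by a commutator, so it changes $\cl(w)$ by at most one. Therefore some $y$ gives $\cl(w)=g$. Distinct pairs $(v_1,v_2)$ give distinct words, and a class contains at most $2m$ of them. So $N_g(2m)\ge q^{2m_1+m_2-o(m)}=q^{m+m_1-o(m)}$. Letting $\varepsilon\to0$ proves part (2).

\subsection{The asymptotic formula fails below the typical value}
Suppose that $g^*/2\le g\le g^*$. Put $L=\lceil3\log_q(2m)\rceil$ and $n=\lfloor e^{-10}h/4\rfloor$. For large $m$ we have $\tau L\le10$. By Lemma~\ref{crude}, at most $e^{-n+o(g)}M_g(m)$ classes bound a plain diagram with at most $n$ edges longer than $L$.

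Every other class counted by $N_g(2m)$ has a representative containing $n$ pairs of mutually inverse subwords of length $L$, with all $2n$ subwords disjoint. Choose their positions, and then write the word from left to right. This shows that there are at most
\[
(2m)^{2n}\cdot2q^{2m-nL}\le2q^{2m}(2m)^{-n}\le q^{(2-\delta_0)m}
\]
such words, for some $\delta_0=\delta_0(r)>0$. On the other hand, \eqref{stirling} gives $M_g(m)\ge q^{(2-\delta-o(1))m}$ for $g\ge(1-\delta)g^*$. Since $n\gg g$, part (3) holds for every sufficiently small $\delta$. \qed

\section{Concluding Remarks}\label{sec:conclusion}

We have not determined the best constant $c$ in Theorem~\ref{thm1}; our results place it strictly between $0$ and $\frac12\log q$. Beyond that point we obtain only the exponential growth rate. The proof of Theorem~\ref{thm2}(3) exhibits one obstruction: near $g^*$, most diagrams have many long edges, and there are too few words with so many long inverse subwords. It would be interesting to find the resulting correction to $\log N_g(2m)$, as well as the second-order term in Theorem~\ref{thm2}(1).

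Park~\cite{park} also counted commutators in a free product of two finite groups, and asked whether the growth series of commutators is rational. We have addressed neither topic. For other groups acting on trees, the proof of Lemma~\ref{critical} suggests where the analogue of $\Delta$ should come from. Indeed,
\[
\Delta'(2i\theta)=-\frac{2q(q+1)\sin^2\theta}{(q+1)^2-4q\cos^2\theta}
\]
is a constant multiple of the density of Kesten's spectral measure of $\TT$, in the parametrization $2\sqrt q\cos\theta$ of the spectrum. One may ask whether the spectral measure of the hyperbolic plane plays the same role in the count of Erlandsson and Souto when the genus grows.

\begin{thebibliography}{99}

\bibitem{bv} R. Bacher and A. Vdovina, \emph{Counting 1-vertex triangulations of oriented surfaces}, Discrete Math. \textbf{246} (2002), 13--27.

\bibitem{cm} D. Calegari and J. Maher, \emph{Statistics and compression of scl}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 64--110.

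\bibitem{cw} D. Calegari and A. Walker, \emph{Random rigidity in the free group}, Geom. Topol. \textbf{17} (2013), 1707--1744.

\bibitem{ccn} R. Chakraborty, I. Choi, and B. Nag, \emph{Counting elements and conjugacy classes of fixed genus in hyperbolic groups}, preprint (2026), arXiv:2611.25330.

\bibitem{cc} M. Chertkov and V. Y. Chernyak, \emph{Loop series for discrete statistical models on graphs}, J. Stat. Mech. (2006), P06009.

\bibitem{culler} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem{es} V. Erlandsson and J. Souto, \emph{Counting geodesics of given commutator length}, Forum Math. Sigma \textbf{11} (2023), e114.

\bibitem{kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{mp} M. Magee and D. Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $U(n)$}, Invent. Math. \textbf{218} (2019), 341--411.

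\bibitem{park} P. S. Park, \emph{Conjugacy growth of commutators}, J. Algebra \textbf{526} (2019); arXiv:1802.09507.

\bibitem{sharp} R. Sharp, \emph{Local limit theorems for free groups}, Math. Ann. \textbf{321} (2001), 889--904.

\bibitem{stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{wicks} M. J. Wicks, \emph{Commutators in free products}, J. London Math. Soc. \textbf{37} (1962), 433--444.

\bibitem{zagier} D. Zagier, \emph{On the distribution of the number of cycles of elements in symmetric groups}, Nieuw Arch. Wisk. (4) \textbf{13} (1995), 489--495.

\end{thebibliography}

\end{document}
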